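# A short proof of the Gurevich–Offen integrability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Offen characterized, in terms of exponents, the admissible representations of a $p$-adic reductive group whose matrix coefficients are integrable over a symmetric subgroup. We give a short proof of their theorem in full generality. On each Weyl chamber the integral is bounded by a product of geometric series of matrices, so integrability can be tested on one cocharacter at a time. The proof uses neither Casselman's pairing nor any asymptotic expansion, and its analytic part applies to every reductive subgroup.

## 1. Introduction

### Notation

Let $F$ be a $p$-adic field with uniformizer $\varpi$ and residue field of size $q$. Algebraic groups and cocharacters are defined over $F$, and we identify groups with their $F$-points. Let $G$ be connected and reductive. For a cocharacter $\lambda$ put $a_\lambda=\lambda(\varpi)$, and let $P(\lambda)$ be the associated parabolic subgroup. Its Levi factor is the centralizer of $\lambda$, and $a_\lambda^nua_\lambda^{-n}\to1$ for $u$ in its unipotent radical.

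Let $A_0$ be a maximal split torus and $P_0=M_0U_0$ a minimal parabolic subgroup with $A_0\subset M_0$. Write $\Delta$ for the simple roots and $\rho^G$ for the half-sum of the positive roots, with multiplicities. Call $\lambda\in X_*(A_0)$ *dominant* if $\langle\alpha,\lambda\rangle\ge0$ for all $\alpha\in\Delta$. In that case $P(\lambda)$ is standard, that is, it contains $P_0$. For a standard parabolic subgroup $P=MU$ with $M\supset A_0$, let $A_M$ be the maximal split torus in the centre of $M$.

Let $(\pi,V)$ be an admissible representation of $G$, not necessarily of finite length, with contragredient $(\tilde\pi,\tilde V)$. Its matrix coefficients are the functions $c(g)=\tilde v(\pi(g)v)$. Let $V_U$ be the quotient of $V$ by the span of the vectors $\pi(u)v-v$, $u\in U$. A character $\chi$ of $A_M$ is an *exponent along $P$* if $\delta_P^{1/2}\chi$ is an eigencharacter of $A_M$ on $V_U$. Define $\operatorname{Re}\chi$ by $|\chi(a_\lambda)|=q^{-\langle\operatorname{Re}\chi,\lambda\rangle}$, so that

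$$|(\delta_P^{1/2}\chi)(a_\lambda)|=q^{-\langle\operatorname{Re}\chi+\rho^G,\lambda\rangle},\qquad\lambda\in X_*(A_M).\tag{1}$$

### The theorem

Let $\theta$ be an involution of $G$ and $H=G^\theta$. For a $\theta$-stable torus $A$, let $A^+$ be the identity component of $A^\theta$. The statement uses the following set-up of Helminck and Wang [HW, Lemmas 2.4, 3.3, 3.5 and Proposition 5.7]. Take a minimal $\theta$-stable parabolic subgroup $P_1$, and choose $A_0\subset P_0\subset P_1$ with $A_0$ stable under $\theta$. Put $S=A_0^+$ and $Z=A_G^+$.

* **(HW1)** $S$ is a maximal split torus of the reductive group $H$. Moreover $P_1=P(\lambda_1)$ for some $\lambda_1\in X_*(S)$ having the same centralizer in $G$ as $S$.
* **(HW2)** The nonzero weights of $S$ in $\operatorname{Lie}G$ form a root system $\Sigma^{G/H}$, possibly empty, with Weyl group $W^{G/H}=\operatorname{Norm}_G(S)/\operatorname{Cent}_G(S)$.

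Fix a minimal parabolic subgroup of $H^\circ$ containing $S$. (In [GO] it is $P_1\cap H^\circ$; any choice will do.) It determines a half-sum of positive roots $\rho^H$ and an open Weyl chamber $C_H$ in $\mathfrak s=X_*(S)\otimes\mathbb R$. As in [GO], put

$$C=\{x\in\mathfrak s:\langle\alpha,x\rangle>0\text{ for all }\alpha\in\Delta\text{ with }\alpha|_S\ne0\},$$

$$[W^{G/H}/W^H]=\{w\in W^{G/H}:w^{-1}C\subset C_H\}.$$

Let $P=MU$ be standard and $\theta$-stable, and let $\Delta^{G/H}(M)$ be the set of nonzero restrictions of elements of $\Delta$ to $A_M^+$. A linear form is *$M$-relatively positive* if its restriction to $X_*(A_M^+)$ equals $\sum_{\beta\in\Delta^{G/H}(M)}t_\beta\beta$ with all $t_\beta>0$.

Suppose $Z$ acts on $V$ by a unitary character, for instance trivially. We call $\pi$ *$H$-integrable* if $\int_{H/Z}|c(h)|\,dh<\infty$ for every matrix coefficient $c$.

**Theorem 1** (Gurevich–Offen [GO, Theorems 1.1 and 4.4]). *Let $\pi$ be an admissible representation of $G$ on which $Z$ acts by a unitary character. Then $\pi$ is $H$-integrable if and only if*

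$$\operatorname{Re}\chi+\rho^G-2w\rho^H$$

*is $M$-relatively positive for every $\theta$-stable standard parabolic subgroup $P=MU$, every exponent $\chi$ along $P$, and every $w\in[W^{G/H}/W^H]$.*

### Previous work

The model for Theorem 1 is Casselman's square-integrability criterion [Ca, Theorem 4.4.6]. Kato and Takano [KT] proved a different relative analogue, for square integrability on $G/H$. Zhang [Zh] used the cone decomposition of [GO] to treat $H$-integrals of Harish-Chandra–Schwartz functions.

The only earlier proof of Theorem 1 that I know is the original one, which has two parts.

1. The structural part [GO, §3] determines the action of $\theta$ on $\Delta$. It then proves linear independence of the restricted simple roots, classifies the $\theta$-stable standard parabolic subgroups, and splits the dominant cone into translates of a free monoid.
2. The analytic part [GO, §4] cuts that monoid into regions, one for each $\theta$-stable standard parabolic subgroup. On each region it applies Casselman's pairing and asymptotic formula, and then expands in exponential polynomials.

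### What is new

The proof below needs none of the steps just listed. For a cocharacter $\lambda$ of $G$ and $s\in\mathbb R$, consider the decay condition

$$D(\lambda,s):\qquad \lim_{n\to\infty}q^{ns}\,c(a_\lambda^n)=0\quad\text{for every matrix coefficient }c\text{ of }\pi.$$

It depends on $\lambda$ only through its $G$-conjugacy class. We prove the following test, in which no involution appears.

**Theorem 2.** *Let $H$ be any reductive subgroup of $G$, possibly disconnected, and let $Z=(A_G\cap H)^\circ$. Fix a maximal split torus $S$ of $H$ and a system of positive roots of $S$ in $H$, with half-sum $\rho^H$. Let $\Lambda\subset X_*(S)$ be the set of cocharacters dominant for $H$. Let $\pi$ be an admissible representation of $G$ on which $Z$ acts by a unitary character. Then $\pi$ is $H$-integrable if and only if $D(\mu,\langle2\rho^H,\mu\rangle)$ holds for all $\mu\in\Lambda\setminus X_*(Z)$.*

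The reason is that Hecke operators are multiplicative on a whole closed Weyl chamber, so its walls need no separate treatment. Theorem 1 then follows by Farkas' lemma, which requires no linear independence.

The identities in Lemma 3 go back to Jacquet and Casselman (see [Ca, §4.1]), and we reprove them. The use of the Cartan decomposition of $H$, and the subdivision of its chamber by the walls of $G$, follow [GO].

## 2. Standard facts

Besides the set-up above, we use three textbook facts.

**Iwahori factorization** ([Ca, Proposition 1.4.4], [Re, V.5.2]). Let
$$A^-=\{a\in A_0:|\alpha(a)|\le1\text{ for all }\alpha\in\Delta\},$$
and let $\bar P_0$ be opposite to $P_0$. There are arbitrarily small compact open subgroups $K\subset G$ such that, with $N=K\cap U_0$ and $B=K\cap\bar P_0$,

$$K=NB,\qquad aNa^{-1}\subset N,\qquad a^{-1}Ba\subset B\qquad(a\in A^-).$$

We call such $K$ *good*. For good $K$ it follows that

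$$KaK=NaK\qquad(a\in A^-).\tag{2}$$

Thus $KaK$ consists of $[N:aNa^{-1}]=\delta_{P_0}(a)^{-1}$ cosets of $K$, and for dominant $\lambda$

$$\operatorname{vol}(Ka_\lambda K)=q^{\langle2\rho^G,\lambda\rangle}\operatorname{vol}(K).\tag{3}$$

**Cartan decomposition** ([Re, V.5.1]). In the notation of Theorem 2, there is a compact set $\Omega\subset H$ with $H=\bigcup_{\mu\in\Lambda}\Omega a_\mu\Omega$. This is a weak form of the usual decomposition of $H^\circ$, with representatives of $H/H^\circ$ absorbed into $\Omega$.

**Polyhedral cones** ([Sc, §§7.3, 16.4]). Let $\beta_1,\dots,\beta_m$ be integral linear forms on a lattice $L$, and let $\mathcal C\subset L\otimes\mathbb R$ be the cone on which all of them are nonnegative.

* *Gordan's lemma.* The monoid $\mathcal C\cap L$ has a finite set of generators, and they span $\mathcal C$ as a convex cone.
* *Farkas' lemma.* A linear form that is nonnegative on $\mathcal C$ is a nonnegative combination of the $\beta_i$.

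## 3. Decay along one cocharacter

For a compact subgroup $Q\subset G$, let $e_Q$ denote averaging over $Q$. Thus $e_Qv$ is the mean of the finite orbit $\pi(Q)v$. For good $K$ and $a\in A^-$, define an operator on the finite-dimensional space $V^K$ by

$$T_av=e_K\pi(a)v.$$

**Lemma 3.** *Let $P=MU$ be standard, and let $j:V\to V_U$ be the projection. Let $v\in V^K$.*

1. *$T_aT_b=T_{ab}$ for $a,b\in A^-$.*
2. *$j(T_av)=a\cdot j(v)$ for $a\in A^-\cap A_M$.*
3. *If $P=P(\lambda)$ with $\lambda$ dominant, and $j(v)=0$, then $T_{a_\lambda}^nv=0$ for large $n$.*

*Proof.* By (2), the vector $\pi(a)v$ has the same orbit under $K$ as under $N$. Hence $T_av=e_N\pi(a)v$.

Part 1. Since $aNa^{-1}\subset N$, we have $T_aT_bv=e_Ne_{aNa^{-1}}\pi(ab)v=e_N\pi(ab)v$.

Part 2. The map $j$ is $P$-equivariant, $N\subset P$, and $a$ is central in $P/U$. So $j(e_N\pi(a)v)=a\cdot j(e_Nv)=a\cdot j(v)$.

Part 3. Put $a=a_\lambda$ and write $v=\sum_i(\pi(u_i)v_i-v_i)$ with $u_i\in U$. For large $n$, all the elements $a^nu_ia^{-n}$ lie in $N$. Then $e_N\pi(a^n)\pi(u_i)=e_N\pi(a^n)$, so $T_a^nv=e_N\pi(a^n)v=0$. ∎

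**Lemma 4.** *For dominant $\lambda\in X_*(A_0)$ and $s\in\mathbb R$, the following are equivalent.*

* *(i) $D(\lambda,s)$ holds.*
* *(ii) For every good $K$, all eigenvalues of $q^sT_{a_\lambda}$ on $V^K$ have absolute value less than $1$.*
* *(iii) $\langle\operatorname{Re}\chi+\rho^G,\lambda\rangle>s$ for every standard $P=MU$ with $\lambda\in X_*(A_M)$ and every exponent $\chi$ along $P$.*
* *(iv) The same inequality holds for every exponent along $P(\lambda)$.*

*Proof.* Put $a=a_\lambda$.

(i)⇔(ii). Every matrix coefficient $c$ comes from some $v\in V^K$ and $\tilde v\in\tilde V^K=(V^K)^*$ with $K$ good. By Lemma 3(1), $c(a^n)=\tilde v(T_a^nv)$. So (i) says that $(q^sT_a)^n\to0$ for every good $K$, which is (ii).

(ii)⇒(iii). An eigenvector in $V_U$ with character $\delta_P^{1/2}\chi$ lies in $j(V^K)$ for some good $K$. By Lemma 3(2), the action of $a$ on $j(V^K)$ is a quotient of $T_a$. Hence $(\delta_P^{1/2}\chi)(a)$ is an eigenvalue of $T_a$. Now apply (1).

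(iii)⇒(iv) is trivial.

(iv)⇒(ii). Take $P=P(\lambda)$, and let $z\ne0$ be an eigenvalue of $T_a$ with eigenvector $v\in V^K$. By Lemma 3(2) and 3(3), $j(v)$ is a nonzero $z$-eigenvector of $a$.

The finite-dimensional space $j(V^K)$ is stable under $A^-\cap A_M$, hence under the group this set generates. That group is $A_M$, since any $b\in A_M$ satisfies $ba^n\in A^-$ for large $n$. As $A_M$ is abelian, the $z$-eigenspace of $a$ in $j(V^K)$ contains a common eigenvector of $A_M$. So $z=(\delta_P^{1/2}\chi)(a)$ for some exponent $\chi$, and (1) gives $|z|<q^{-s}$. ∎

## 4. Proof of Theorem 2

The group $H^\circ/Z$ is open in $H/Z$. Since $Z$ is a split torus, it is the group of $F$-points of a connected reductive group with the same roots as $H$. Applying (3) to it gives arbitrarily small compact open subgroups $J\subset H/Z$ with

$$\operatorname{vol}(Ja_\mu J)=q^{\langle2\rho^H,\mu\rangle}\operatorname{vol}(J)\qquad(\mu\in\Lambda).\tag{4}$$

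Fix a matrix coefficient $c(g)=\tilde v(\pi(g)v)$, and choose such a $J$ under which $|c|$ is bi-invariant.

**Necessity.** Let $\mu\in\Lambda\setminus X_*(Z)$. By (4),

$$\int_{Ja_\mu^nJ}|c|=\operatorname{vol}(J)\,q^{n\langle2\rho^H,\mu\rangle}\,|c(a_\mu^n)|.$$

Since $\mu\notin X_*(Z)$, each compact subset of $H/Z$ meets $Ja_\mu^nJ$ for only finitely many $n$. If $|c|$ is integrable, the left side therefore tends to $0$.

**Sufficiency.** Let $X_\mu$ be the image of $\Omega a_\mu\Omega$ in $H/Z$. For $\mu\in\Lambda$ these sets cover $H/Z$, and $X_\mu$ depends only on $\mu$ modulo $X_*(Z)$.

Choose a maximal split torus $A_0\supset S$ of $G$. Each $\mu\in\Lambda$ is dominant for one of the finitely many minimal parabolic subgroups $P_0\supset A_0$. So fix one such $P_0$, and let $\Lambda'$ be the set of $\mu\in\Lambda$ dominant for it. It suffices to show that $|c|$ is integrable on $X=\bigcup_{\mu\in\Lambda'}X_\mu$.

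Choose $K$, good for this $P_0$, that fixes every vector in the finite sets $\pi(\Omega)v$ and $\tilde\pi(\Omega^{-1})\tilde v$. Fix an operator norm on $\operatorname{End}(V^K)$. We write $\ll$ for an inequality up to a constant factor independent of $\mu\in\Lambda'$. For $x,y\in\Omega$,

$$|c(xa_\mu y)|=\big|\big(\tilde\pi(x^{-1})\tilde v\big)\big(T_{a_\mu}\pi(y)v\big)\big|\ll\|T_{a_\mu}\|.$$

Since $\Omega$ is compact, $X_\mu$ is covered by the sets $xJa_\mu Jy$ with $x,y$ in a fixed finite set. By (4), it follows that

$$\int_{X_\mu}|c|\ll\|R_\mu\|,\qquad\text{where }R_\mu=q^{\langle2\rho^H,\mu\rangle}T_{a_\mu}.$$

By Lemma 3(1), $R_{\mu+\nu}=R_\mu R_\nu$ for $\mu,\nu\in\Lambda'$. By Gordan's lemma, the monoid $\Lambda'$ has a finite set of generators. Let $\mu_1,\dots,\mu_k$ be those not in $X_*(Z)$. Then

$$\int_X|c|\ \ll\sum_{n_1,\dots,n_k\ge0}\big\|R_{\mu_1}^{n_1}\cdots R_{\mu_k}^{n_k}\big\|\ \le\ \prod_{i=1}^k\ \sum_{n\ge0}\big\|R_{\mu_i}^n\big\|.$$

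By the hypothesis and Lemma 4, each $R_{\mu_i}$ has spectral radius less than $1$. So each of the $k$ series converges. ∎

## 5. Proof of Theorem 1

We return to $H=G^\theta$ and the set-up of §1.

**Step 1: chambers.** The cocharacter $\lambda_1$ is dominant, and by (HW1) a root that vanishes on it is trivial on $S$. So $\lambda_1\in C$. In particular $C$ is nonempty, and $\overline C\cap X_*(S)$ is the set of dominant cocharacters of $S$.

Every element of $\Sigma^{G/H}$ is, up to sign, a sum of restrictions of simple roots, so it does not vanish on $C$. Hence $C$ is a Weyl chamber of $\Sigma^{G/H}$.

The roots of $H$ belong to $\Sigma^{G/H}$, so $\overline{C_H}$ is the union of the closures of the chambers of $\Sigma^{G/H}$ contained in $C_H$. A Weyl group is transitive on chambers, and therefore

$$\overline{C_H}=\bigcup_{w\in[W^{G/H}/W^H]}w^{-1}\overline C.\tag{5}$$

**Step 2: exponents.** Use (5) to write $\mu=w^{-1}\lambda$ in Theorem 2. The cocharacters $\mu$ and $\lambda$ are conjugate in $G$, and $w$ fixes $X_*(Z)$. So $\pi$ is $H$-integrable if and only if $D(\lambda,\langle2w\rho^H,\lambda\rangle)$ holds for all $w\in[W^{G/H}/W^H]$ and all dominant $\lambda\in X_*(S)\setminus X_*(Z)$.

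This is equivalent to the following condition: for every such $w$, every $\theta$-stable standard $P=MU$ and every exponent $\chi$ along $P$, the form $\xi=\operatorname{Re}\chi+\rho^G-2w\rho^H$ satisfies

$$\langle\xi,\lambda\rangle>0\quad\text{for all dominant }\lambda\in X_*(A_M^+)\setminus X_*(Z).\tag{6}$$

Indeed, one direction is Lemma 4, (i)⇒(iii). The other is Lemma 4, (iv)⇒(i): for dominant $\lambda\in X_*(S)$, the group $P(\lambda)=MU$ is standard and $\theta$-stable, and $\lambda\in X_*(A_M^+)$.

**Step 3: duality.** It remains to show that (6) holds exactly when $\xi$ is $M$-relatively positive. Put $L=X_*(A_M^+)$ and $\Delta^{G/H}(M)=\{\beta_1,\dots,\beta_m\}$. An element of $L$ is dominant exactly when all the $\beta_i$ are nonnegative on it. It lies in $X_*(Z)$ exactly when they all vanish on it. So every combination of the $\beta_i$ with positive coefficients satisfies (6).

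Conversely, assume (6). The form $\xi$ vanishes on $X_*(Z)$, because $\chi|_Z$ is unitary and all roots are trivial on $Z$. Take a finite set of generators of the monoid of dominant elements of $L$. On each generator, either $\xi$ is positive, or $\xi$ and all the $\beta_i$ vanish. So for small $\varepsilon>0$, the form $\xi-\varepsilon\sum_i\beta_i$ is nonnegative on every generator, hence on the whole cone $\{\beta_1\ge0,\dots,\beta_m\ge0\}$. By Farkas' lemma it equals $\sum_it_i\beta_i$ with all $t_i\ge0$. Thus $\xi=\sum_i(t_i+\varepsilon)\beta_i$ on $L$, and $\xi$ is $M$-relatively positive. ∎

## 6. A complement

The same argument gives a criterion by exponents for every reductive subgroup and every $L^r$.

**Corollary 5.** *In the setting of Theorem 2, let $0<r<\infty$. Then $|c|\in L^r(H/Z)$ for all matrix coefficients $c$ if and only if*

$$\big|(\delta_{P(\mu)}^{1/2}\chi)(a_\mu)\big|^r<q^{-\langle2\rho^H,\mu\rangle}$$

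*for all $\mu\in\Lambda\setminus X_*(Z)$ and all exponents $\chi$ along $P(\mu)$. It suffices to test a finite set of $\mu$ that does not depend on $\pi$ or $r$.*

*Proof.* By (1) and Lemma 4, applied with a minimal parabolic subgroup for which $\mu$ is dominant, the condition at $\mu$ is equivalent to $D(\mu,\langle2\rho^H,\mu\rangle/r)$. Repeat §4 with $|c|^r$ in place of $|c|$ and with $R_\mu=q^{\langle2\rho^H,\mu\rangle/r}T_{a_\mu}$. The final bound becomes $\prod_i\sum_n\|R_{\mu_i}^n\|^r$. Only the generators $\mu_i$ of the finitely many monoids $\Lambda'$ are used. ∎
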